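\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{vojta}{Vojta's inequality (V)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\c}{\mathcal}
\renewcommand{\b}{\mathbf}
\newcommand{\Kb}{\overline K}
\newcommand{\Wb}{\overline W}
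\newcommand{\ram}{\mathfrak r}
\newcommand{\lm}[1]{\langle #1\rangle}
\newcommand{\adeg}{\widehat{\deg}\,}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gon}{gon}

\title{Diophantine stability for varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, outside a proper closed subset, the points of degree $n$ on a variety of general type generate only $O(X^{1/2-\eta})$ fields of discriminant at most $X$. Thus a variety whose subvarieties are all of general type is Diophantine stable with probability $1$ in every degree. The exponent $1/2$ cannot be lowered in general and has a Galois-theoretic refinement. The results extend to integral points and to moduli of abelian varieties. The proofs take as input Vojta's inequality for rational points, a proof of which was announced in December 2026.
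\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

A variety $V$ over a number field $K$ is \emph{Diophantine stable} over an extension $L$ when $V(L)=V(K)$. The notion is due to Mazur--Rubin~\cite{MR}, who expect stability to be the typical behaviour in the absence of a geometric reason to the contrary. Pagano--Sofos~\cite{PS} confirmed this for a fixed field and a random conic. They also showed that the number of exceptions is governed by a Galois-theoretic exponent and obeys a trichotomy. Here we fix the variety, let the field be random, and address the same three questions for varieties of general type of any dimension.

Our Diophantine input is the following statement. For a reduced divisor $E$ on a projective variety $B/K$, fix models outside a finite set of places $S$. For $b\in(B\setminus E)(K)$ put
$$N(E,b):=\sum_{v\notin S,\ b\bmod v\,\in E}\log q_v,$$
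where $q_v$ is the size of the residue field at $v$.

\begin{vojta}
Let $B$ be a smooth projective geometrically integral variety over a number field $K$, let $E$ be a reduced divisor with strict normal crossings, let $H$ be ample and let $\epsilon>0$. Then for all $b\in B(K)$ outside a proper closed subset one has
$$h_{K_B+E}(b)\leq N(E,b)+\epsilon h_H(b)+O(1).$$
\end{vojta}

This is the case of rational points of~\cite[Conjecture 2.3]{Vojta}. A proof of Vojta's conjecture has been announced in~\cite[Theorem A]{OAI}. That preprint is very recent and we have not verified it, so we display (V) as a hypothesis. It is used only once, in Lemma~\ref{lem:fibration}.

Throughout, a variety is an integral quasi-projective scheme over $K$, and subvarieties are closed. We write $D_L$ for the norm of the relative discriminant of $L/K$. A point $P\in V(L)$ is \emph{new} if $K(P)=L$, and we let
$$N_n(V;X):=\#\{L\subset\Kb:\ [L:K]=n,\ D_L\leq X,\ V\text{ has a new point over }L\}.$$

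\begin{theorem}\label{thm:main}
Assume \textnormal{(V)}. Let $V/K$ be a projective variety of general type and let $n\geq2$. There are a dense open $U\subset V$ and $\eta>0$ such that
$$N_n(U;X)=O(X^{1/2-\eta}).$$
If every subvariety of $V$ of positive dimension is of general type, then one can take $U=V$.
\end{theorem}

By Ellenberg--Venkatesh~\cite[Theorem 1.1]{EV} there are $\gg X^{1/2+1/n^2}$ extensions of degree $n$ with $D_L\leq X$ whose Galois closure has group $S_n$; for $n=2$ this is classical. Hence $U$ has no new point over $100\%$ of the extensions of degree $n$, and $U(L)=U(K)$ for $100\%$ of the $S_n$-extensions. Both statements come with a power saving, even though the total number of such fields is not known.

\begin{example}\label{ex:sharp}
Take $K=\Q$ and $m\geq1$. Let $\ell_0,\ldots,\ell_{2m+3}\in\Z[t_0,\ldots,t_m]$ be linear forms in general position, with $\ell_i=t_i$ for $i\leq m$. The double cover $y^2=\ell_0\cdots\ell_{2m+3}$ of $\P^m$ is of general type. We show in \S\ref{s:example} that each of its dense open subsets satisfies
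$$N_2(U;X)\gg_\epsilon X^{\frac{m+1}{2m+4}-\epsilon}.$$
Thus $1/2$ cannot be replaced by a smaller absolute constant in Theorem~\ref{thm:main}.
\end{example}

Earlier work concerns curves and abelian varieties. Mazur--Rubin~\cite{MR} constructed infinitely many cyclic extensions over which such a variety is stable, under hypotheses on its endomorphisms. Granville~\cite{Granville} used the $abc$ conjecture to bound the number of quadratic twists of a hyperelliptic curve with a non-trivial point. Khawaja--Siksek~\cite{KS1} conjectured that a curve of genus at least $2$ has no new point over $100\%$ of the fields of each degree. The quadratic case is proved unconditionally in~\cite{Quad}, further cases are deduced from the $abc$ conjecture and Malle's conjecture in~\cite{KS2}, and related results are in~\cite{MT,VV}. Their conjecture follows from the one-dimensional case of Theorem~\ref{thm:main}.

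\subsection{A trichotomy}
For other varieties, such as elliptic curves, a new point can have a height that is very large in terms of $D_L$. Our methods do not reach such points. Once they are set aside, every projective variety falls into one of three classes. For $V$ projective of positive dimension define
$$\sigma_n(V):=\sup_{K',\,C}\ \limsup_{X\to\infty}\frac{\log(1+M_{K',C}(X))}{\log X}.$$
Here $K'$ runs over the finite extensions of $K$ and $C$ over the positive reals. The quantity $M_{K',C}(X)$ counts the extensions $L/K'$ of degree in $[2,n]$, with relative discriminant of norm at most $X$, that are generated by a point $P$ of $V$ with $h(P)\leq C\log X$. Let $\gon(V)$ be the least gonality of the normalisation of an irreducible curve in $V_{\Kb}$.

\begin{theorem}[Trichotomy]\label{thm:tri}
Assume \textnormal{(V)} and let $n\geq2$.\\
\textnormal{(i)} We have $\sigma_n(V)=0$ if and only if $\gon(V)>n$.\\
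\textnormal{(ii)} We have $0<\sigma_n(V)\leq1/2$ if and only if $2\leq\gon(V)\leq n$.\\
\textnormal{(iii)} We have $\sigma_n(V)\geq1$ if and only if $V_{\Kb}$ contains a rational curve.
\end{theorem}

In particular, $\sigma_n(V)$ never lies strictly between $1/2$ and $1$.

\subsection{The counting result}
Theorem~\ref{thm:main} comes from a bound for points ordered by ramification. Fix a finite set of places $S$ containing the infinite ones, and a separated model of $V$ of finite type over the ring of $S$-integers $\c O_S$. A point of $V(\Kb)$ is \emph{integral} if it extends to a point of this model over the integral closure of $\c O_S$. If the model is projective then all points are integral. Let $e_v(P)$ be the ramification index of $v$ in the Galois closure of $K(P)/K$ and put
$$\ram(P):=\sum_{v\notin S}\Big(1-\frac1{e_v(P)}\Big)\log q_v .$$
In bounded degree this is, up to $O(1)$, the logarithm of the relative root discriminant of that Galois closure.

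A \emph{log model} of a variety $W$ is a smooth projective $\Wb$ with a strict normal crossings divisor $D$ and a proper birational morphism $\Wb\setminus D\to W$. One says that $W$ is of \emph{log general type} if $K_{\Wb}+D$ is big.

\begin{theorem}\label{thm:count}
Assume \textnormal{(V)}. Let $V/K$ be of log general type and let $n\geq1$. There are a dense open $U\subset V$ and $\eta>0$ such that for all $T\geq1$ we have
$$\#\{P\in U(\Kb)\textnormal{ integral}:\ [K(P):K]\leq n,\ \ram(P)\leq\log T\}=O(T^{1-\eta}).$$
If every subvariety of $V$ of positive dimension is of log general type, then one can take $U=V$.
\end{theorem}

For a transitive group $G\subset S_n$ with $n\geq2$, let $\ind(g)$ be $n$ minus the number of orbits of $g$, and define
$$c(G):=\max_{g\in G\setminus\{1\}}\frac{1-1/\ord(g)}{\ind(g)}.$$
One always has $c(G)\leq1/2$. For example, $c(S_n)=1/2$, $c(A_n)=1/3$, and $c(\Z/\ell\Z)=1/\ell$ for $\ell$ prime.

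\begin{corollary}\label{cor:galois}
In the setting of Theorem~\ref{thm:count}, there are $O(X^{c(G)(1-\eta)})$ extensions $L/K$ of degree $n$ with Galois group $G$ and $D_L\leq X$ over which $U$ has a new integral point.
\end{corollary}

The exponent $c(G)$ is strictly smaller than Malle's exponent $1/\min_{g\neq1}\ind(g)$. So there are no new points over $100\%$ of $G$-extensions whenever Malle's lower bound is known, for instance for Galois extensions with nilpotent group~\cite{KM}. Theorem~\ref{thm:count} also applies to unit equations and to moduli spaces. The latter gives a statistical form of the Shafarevich finiteness theorem.

\begin{corollary}\label{cor:moduli}
Assume \textnormal{(V)} and fix $g\geq1$, $n\geq2$ and $S$. There is $\eta>0$ such that the following holds for all but $O(X^{1/2-\eta})$ extensions $L/K$ of degree $n$ with $D_L\leq X$. Every principally polarised abelian variety of dimension $g$ over $L$ with good reduction outside $S$ has its moduli point defined over a proper subextension of $L/K$.
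\end{corollary}

\subsection{From height bounds to counting}\label{s:method}
Vojta's conjecture bounds the height of a new point by a constant times $\log D_L$. This alone does not prove Theorem~\ref{thm:main}, because one must still count the points of that height. They are rational points on subvarieties of $\Sym^nV$, and those subvarieties can be, for example, arbitrary Fano varieties. We therefore show that (V) improves itself. If a generic point is chosen from $T^\delta$ possibilities, then $\delta\log T$ can be added to the left side of the inequality; see Theorem~\ref{thm:entropy}. There are three steps.
\begin{enumerate}
\item \textbf{Restrict}: show that the arithmetic degree of the tangent space at a generic point cannot increase on passing to a subspace (\S\ref{s:semi}).
\item \textbf{Sieve}: sort the points into residue classes modulo a sequence of small primes. Each prime lowers the degree of the tangent space by as much as it lowers the logarithm of the number of points. If a class falls into a subvariety, the first step lets us continue there (\S\ref{s:sieve}).
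\item \textbf{Ramify}: apply the result on $\Sym^nV$ and compare canonical divisors with $V^n$ (\S\ref{s:ram}).
\end{enumerate}

\begin{remark}
Several ingredients come from elsewhere. McKinnon~\cite{McK} applied Vojta's conjecture to the square of a variety to obtain bounds of Batyrev--Manin type~\cite{BM} for K3 surfaces, and Theorem~\ref{thm:entropy} is a bound of that type. The use of high fibre powers goes back to Caporaso--Harris--Mazur~\cite{CHM}, sorting into residue classes to Heath-Brown~\cite{HB}, and slopes of tangent spaces at rational points to Peyre~\cite{Peyre}. Our entropy is Hrushovski's coarse dimension~\cite{Hru}. That limits of heights define movable curve classes is a theme of Ben Yaacov--Hrushovski~\cite{BH}. Lemma~\ref{lem:fibration} is a form of the known passage from Vojta's conjecture to Campana's~\cite{Abr}, and Lemma~\ref{lem:miyaoka} follows the proof of Miyaoka's semipositivity theorem given by Campana--P\u aun~\cite{CP}. Our proofs give no value for $\eta$.
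\end{remark}

\section{Generic points}\label{s:generic}

We normalise the absolute values $|\cdot|_v$ of $K$ so that the product formula holds and a uniformiser at a finite place has absolute value $1/q_v$. We put $h(x)=\sum_v\log\max\{1,|x|_v\}$. Heights of algebraic points are normalised relative to $K$.

\subsection{Ultrapowers}
Fix a non-principal ultrafilter on $\N$ and a sequence of integers $T=(T_i)$ tending to infinity. We write ${}^*M$ for the ultrapower of a set $M$. An ultraproduct of subsets of $M$ is called \emph{internal}. We often use \emph{saturation}: a countable family of internal sets has a common element if every finite subfamily does. For $r=(r_i)\in{}^*\R$ let
$$\lm r:=\lim_i\frac{r_i}{\log T_i}\in[-\infty,\infty],$$
the limit being along the ultrafilter. Then
$$F:=\{x\in{}^*K:\lm{h(x)}<\infty\}$$
is a field, and $K$ is algebraically closed in it.

Let $X/K$ be a projective variety with an ample divisor $H$. We call $z\in X({}^*\Kb)$ \emph{generic} if $\lm{h_H(z)}<\infty$ and $z$ lies in no proper closed subset defined over $K$. For such $z$, the map $L\mapsto\lm{h_L(z)}$ is real-valued and additive on divisor classes, and it is non-negative on effective ones. By considering $L\pm\epsilon H$ we see that
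\begin{equation}\label{eq:psef}
\begin{aligned}
L\text{ pseudo-effective}&\ \Rightarrow\ \lm{h_L(z)}\geq0,\\
L\text{ big and }\lm{h_H(z)}>0&\ \Rightarrow\ \lm{h_L(z)}>0.
\end{aligned}
\end{equation}
In particular, $\lm{h_L(z)}$ depends only on the numerical class of $L$.

\subsection{Entropy}
Encode the elements of $K$, its places, and tuples and finite sets of these, by natural numbers in a computable way. A \emph{parameter set} is a countable subset $A\subset{}^*\N$ containing $T$. A set or an element is \emph{$A$-definable} if it is definable in $({}^*\N,+,\times)$ with parameters from $A$. There are countably many $A$-definable sets and they are internal. Every computable relation is definable. This covers all the conditions used below, namely polynomial equations, congruences and comparisons of real algebraic numbers with rational powers of $T$.

The $A$-definable elements of $F$ form a countable field $F_A\supset K$. For $x\in F^n$ and a subfield $k\subset F$, let $\loc(x/k)\subset\mathbb A^n_k$ be the smallest closed subscheme containing $x$. We write $\loc(x/A)$ for $\loc(x/F_A)$, and $\dim(x/A)$ for its dimension.

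\begin{lemma}\label{lem:dense}
Let $\c S\subset F^n$ be $A$-definable and let $x\in\c S$. Then the $F_A$-points of $Z=\loc(x/A)$ that lie in $\c S$ are Zariski dense in $Z$. In particular, $Z$ is geometrically integral.
\end{lemma}

\begin{proof}
The closure $Z'$ of these points is defined over $F_A$, so $\c S\cap(Z\setminus Z')$ is $A$-definable. If it were non-empty, its element with the least code would be $A$-definable. That element would then be an $F_A$-point and would lie in $Z'$, which is absurd. Hence $x\in Z'$ and $Z'=Z$.
\end{proof}

\begin{definition}
For an internal set $\c S$ put $\delta(\c S):=\lm{\log\#\c S}$. The \emph{entropy} of $x\in F^n$ over $A$ is
$$\delta(x/A):=\inf\{\delta(\c S):\c S\text{ is $A$-definable and }x\in\c S\}.$$
\end{definition}

The entropy is finite, as there are $T^{O(C)}$ tuples of height at most $C\log T$. It cannot increase under an $A$-definable map. Therefore it depends only on the field $K(x)$, and so it makes sense for an $F$-point of any variety over $K$. It vanishes when $\dim(x/A)=0$. We say that $x$ and $y$ have the \emph{same type over $A$} if they lie in the same $A$-definable sets.

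\begin{lemma}\label{lem:pigeon}
\textnormal{(a)} Let $\c S_1\supset\c S_2\supset\cdots$ be $A$-definable subsets of $F^n$ with $\delta(\c S_j)\geq\delta_0$, where $\delta_0\in\R$. Then some $x\in\bigcap_j\c S_j$ has $\delta(x/A)\geq\delta_0$.\\
\textnormal{(b)} Let $x\in\c S\subset F^n$ and let $f:\c S\to\c R$ be an $A$-definable map of $A$-definable sets, with $\delta(\c R)<\infty$. Then there is $y$ of the same type as $x$ over $A$ such that
$$\delta(y/A\cup\{f(y)\})\geq\delta(x/A)-\delta(\c R).$$
\end{lemma}

\begin{proof}
(a) No $\c S_j$ is covered by finitely many sets with $\delta<\delta_0$. By saturation, some element of $\bigcap_j\c S_j$ avoids all the $A$-definable sets with $\delta<\delta_0$.

(b) Let $\c S\supset\c S_1\supset\c S_2\supset\cdots$ be cofinal among the $A$-definable sets containing $x$, and put $\delta_0=\delta(x/A)-\delta(\c R)$. The internal sets
$$\{c\in\c R:\#(\c S_j\cap f^{-1}(c))\geq T^{\delta_0-1/j}\}$$
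decrease with $j$ and are non-empty by the pigeonhole principle. Choose $c$ in all of them and apply (a), over $A\cup\{c\}$, to the sets $\c S_j\cap f^{-1}(c)$.
\end{proof}

\subsection{Degrees}
Let $H$ be a $K$-vector space with basis $\xi_1,\ldots,\xi_k$. Suppose that it carries norms $\|\cdot\|_v$, homogeneous for $|\cdot|_v$, which come from an $\c O_K$-lattice at the finite places and from Hermitian forms at the infinite places. Its Arakelov degree is
$$\adeg H=-\sum_v\log\|\xi_1\wedge\cdots\wedge\xi_k\|_v .$$
Subspaces and quotients carry the induced norms, and the degree is additive in short exact sequences. If $\phi:H\to H'$ is an isomorphism with $\|\phi\xi\|_v\leq c_v\|\xi\|_v$, then
\begin{equation}\label{eq:slope}
\adeg H\leq\adeg H'+k\sum_v\log c_v .
\end{equation}
For an ultraproduct of such spaces, of fixed dimension, we write $\deg H=\lm{\adeg H}$. This is unchanged if the norms are altered by bounded factors at a fixed finite set of places. Thus we may use maximum norms at the infinite places too.

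Two kinds of norms will occur. First, let $\c E$ be a vector bundle on a projective variety $X/K$. Choose a model outside a finite set of places and continuous metrics at the remaining places. Then for $z\in X(F)$ we have $\deg\c E_z=\lm{h_{\det\c E}(z)}$. A morphism of bundles has norm at most $1$ at almost all places and bounded norm at the others.

Second, for $x\in F^n$ we give $F^n$ the norms of the tangent space of $(\P^1)^n$ at $x$, namely
\begin{equation}\label{eq:norm}
\|\xi\|_{x,v}:=\max_j\frac{|\xi_j|_v}{\max\{1,|x_j|_v\}^2}.
\end{equation}
Every subspace of $F^n$ then has finite degree. For a subfield $k\subset F$ containing $K$ we define
$$\theta(x/k):=\deg T_x\loc(x/k),\qquad\theta(x/A):=\theta(x/F_A).$$
The quantities $\delta(x/A)$, $\dim(x/A)$ and $\theta(x/A)$ depend only on the type of $x$ over $A$.

\section{Semipositivity}\label{s:semi}

From now on we assume (V). This section carries out the first step of \S\ref{s:method}. We begin with subspaces that are tangent to a fibration.

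We use weak toroidalization~\cite[Theorem 1.1]{ADK}. It states that a dominant morphism of projective varieties in characteristic $0$ becomes, after projective birational modifications of source and target, a toroidal morphism $f:(X',D)\to(B',E)$ between smooth varieties with strict normal crossings divisors. In particular, $f^{-1}(E)\subset D$ and
\begin{equation}\label{eq:logsmooth}
df:T_{X'}(-\log D)\longrightarrow f^*T_{B'}(-\log E)\quad\text{is surjective.}
\end{equation}

\begin{lemma}\label{lem:fibration}
Let $X/K$ be smooth and projective, let $z\in X(F)$ be generic, and let $\beta:X\dashrightarrow B$ be a dominant rational map over $K$. Then $\deg(T_zX/\ker d\beta)\geq0$.
\end{lemma}

\begin{proof}
We may assume that $\dim B>0$. Apply weak toroidalization to the graph of $\beta$. The point $z$ lifts to $X'\setminus D$, and $b=f(z)$ is generic in $B'$. By~\eqref{eq:slope}, replacing $X$ by $X'$ cannot increase the degree in question.

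Spread everything out over $\c O_S$, with $S$ so large that $D$ and $E$ have relative normal crossings, \eqref{eq:logsmooth} persists, and the multiplicities in the pull-backs of the components of $E$ are units. We identify $T_zX'/\ker df$ with $T_bB'$. At $v\notin S$ its lattice is the image $\Lambda_v$ of the lattice of $T_zX'$. By~\eqref{eq:logsmooth}, $\Lambda_v$ contains the lattice of $T_{B'}(-\log E)_b$.

We claim that this inclusion is strict when $b\bmod v\in E$. Let $t$ be a local equation for a component of $E$ through $b\bmod v$. Near $z\bmod v$ we can write $f^*t=uy_1^{a_1}\cdots y_r^{a_r}$, where $r\geq1$, both $u$ and the $a_i$ are units, and the $y_i$ vanish at $z\bmod v$ and form part of a system of \'etale coordinates. The integral tangent vector $\xi=\partial/\partial y_1$ satisfies
$$\frac{dt}{t}(df(\xi))=\frac{a_1}{y_1(z)}+\frac{\xi(u)}{u}(z).$$
This is not integral at $v$, which proves the claim. The index is therefore at least $q_v$.

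At $v\in S$, compactness and~\eqref{eq:logsmooth} bound the quotient norm by a constant times the norm of $T_{B'}(-\log E)$. Altogether,
$$\adeg(T_zX'/\ker df)\geq-h_{K_{B'}+E}(b)+N(E,b)-O(1).$$
As $b$ is generic, (V) applies to it for every $\epsilon>0$. We divide by $\log T$ and let $\epsilon\to0$.
\end{proof}

Let $X$ be a smooth complex projective variety. A real curve class $\alpha$ is \emph{movable} if it is non-negative on effective divisors~\cite{BDPP}. We use the following results on slopes with respect to $\alpha$.
\begin{itemize}
\item Torsion-free sheaves have unique Harder--Narasimhan filtrations, and the minimal slope is additive under tensor products modulo torsion~\cite{GKP}.
\item If $\c F\subset T_X$ is a saturated subsheaf that is closed under the Lie bracket and has $\mu_{\alpha,\min}(\c F)>0$, then its leaves are algebraic~\cite[Theorem 1.1]{CP}. In other words, $\c F$ is generically the kernel of the differential of a dominant rational map.
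\end{itemize}

\begin{lemma}\label{lem:miyaoka}
Let $X/K$ be smooth and projective and let $z\in X(F)$ be generic. If $\c E$ is a vector bundle on $X$ with a generically surjective map $T_X\to\c E$, then $\deg\c E_z\geq0$.
\end{lemma}

\begin{proof}
The variety $X$ is geometrically integral, since $K(z)\subset F$. By \S\ref{s:generic}, the rule $\alpha\cdot L=\lm{h_L(z)}$ defines a movable class on $X_{\Kb}$, hence on $X_\C$. It is Galois invariant because $z$ is an ultraproduct of $K$-points. By uniqueness, the Harder--Narasimhan filtration of $T_X$ is defined over $K$.

Suppose that $\mu_{\alpha,\min}(T_X)<0$. Let $\c F\subset T_X$ be the step of the filtration that collects the positive slopes; it may be zero. The line bundle $\c L=\det(T_X/\c F)$ satisfies $\alpha\cdot\c L<0$. If $\c F\neq0$, the $\c O_X$-linear map $\c F\otimes\c F\to T_X/\c F$ induced by the Lie bracket vanishes. Indeed, the source has positive minimal slope, while the maximal slope of the target is at most $0$. Hence $\c F=\ker d\beta$ generically, for a dominant rational map $\beta$. The field of functions killed by $\c F$ is cut out by linear conditions defined over $K$, so $\beta$ can be chosen over $K$. If $\c F=0$ we take $\beta$ to be the identity.

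Let $m$ be the rank of $T_X/\c F$. The morphism of bundles $\bigwedge^mT_X\to\c L$ induces an isomorphism $\bigwedge^m(T_zX/\c F_z)\to\c L_z$. By~\eqref{eq:slope} we get $\deg(T_zX/\c F_z)\leq\alpha\cdot\c L<0$, contrary to Lemma~\ref{lem:fibration}.

Thus $\mu_{\alpha,\min}(T_X)\geq0$. The image $\c Q$ of $T_X\to\c E$ then has $\alpha\cdot\det\c Q\geq0$, and $\det\c E-\det\c Q$ is effective.
\end{proof}

We can now treat all subspaces, and also allow parameters.

\begin{theorem}\label{thm:semi}
Let $k=K$ or $k=F_A$, let $z\in F^n$ and put $Z=\loc(z/k)$. For the norms~\eqref{eq:norm}, every $F$-subspace $H\subset T_zZ$ satisfies $\deg(T_zZ/H)\geq0$. Consequently, for parameter sets $A\subset A'$ we have
\begin{equation}\label{eq:mono}
0\leq\theta(z/A')\leq\theta(z/A)\leq\theta(z/K).
\end{equation}
\end{theorem}

\begin{proof}
First let $k=K$. Let $y$ be the tuple of coordinates of a basis of $H$. The projection $T_{(z,y)}\loc(z,y/K)\to T_zZ$ is surjective and does not increase norms. By~\eqref{eq:slope} we may replace $z$ by $(z,y)$ and $H$ by its preimage. So we may assume that $H$ is defined over $K(z)$.

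Choose a smooth projective model $X$ of $Z$ with a morphism $\pi:X\to(\P^1)^n$. After resolving two rational maps to Grassmann bundles, the spaces $H\subset T_zZ$ extend to subbundles $\c H\subset\c N$ of $\pi^*T_{(\P^1)^n}$. Then $\deg(T_zZ/H)=\deg(\c N/\c H)_z$. The map $d\pi$ factors through $\c N$ and is generically onto it, so Lemma~\ref{lem:miyaoka} applies to $\c N/\c H$.

Now let $k=F_A$ and suppose that $\deg(T_zZ/H)<-c$ for a rational $c>0$. For a large integer $C$, let $\c S$ be the set of smooth points $z'\in Z({}^*K)$ of height at most $C\log T$ with the following property: there is a subspace $H'\subset T_{z'}Z$, with a basis of height at most $C\log T$, such that
$$\adeg(T_{z'}Z/H')\leq-c\log T.$$
This set is $A$-definable and contains $z$. By Lemma~\ref{lem:dense} it is Zariski dense in $Z_F$, and $Z$ is geometrically integral. By saturation we can find $z_1,\ldots,z_r\in\c S$, for any $r$, such that $z_i$ lies in no proper closed subset of $Z$ defined over $k(z_1,\ldots,z_{i-1})$. Let $H_i\subset T_{z_i}Z$ be corresponding subspaces.

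Choose a tuple $s$ in $k$, independent of $r$, such that $Z$ is defined over $K(s)$. Put $w=(s,z_1,\ldots,z_r)$ and $W=\loc(w/K)$. The locus of $(z_1,\ldots,z_r)$ over $K(s)$ is $Z^r$, so there is an exact sequence
$$0\to\bigoplus_{i=1}^rT_{z_i}Z\to T_wW\to T_s\loc(s/K)\to0.$$
The first map preserves norms and the second does not increase them. The case $k=K$ now gives
$$0\leq\deg\Big(T_wW\Big/\bigoplus_iH_i\Big)\leq-rc+\theta(s/K),$$
which is false for large $r$. Finally, \eqref{eq:mono} follows because the three tangent spaces are nested and contain $0$.
\end{proof}

\section{The sieve}\label{s:sieve}

This section carries out the second step of \S\ref{s:method}.

\subsection{Residue classes}

\begin{lemma}\label{lem:step}
Let $x\in F^n$, let $A$ be a parameter set with $k=\dim(x/A)\geq1$, and let $t>0$ be rational. There are a tuple $x'$ in $F$ and a parameter set $A'$ such that $k':=\dim(x'/A')\leq k$ and
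$$\delta(x'/A')\geq\delta(x/A)-kt,\qquad\theta(x'/A')\leq\theta(x/A)-k't.$$
\end{lemma}

\begin{proof}
We may assume that $x_1,\ldots,x_k$ is a transcendence basis of $F_A(x)$ over $F_A$. For $j>k$ choose $g_j\in F_A[X_1,\ldots,X_k,X_j]$ that vanishes at $x$ and whose leading coefficient $c_j$ in $X_j$ does not. For a large integer $C$, let $\c S$ be the set of $y$ of height at most $C\log T$ with $g_j(y)=0$ and $c_j(y)\neq0$ for all $j>k$. It is $A$-definable and contains $x$.

Call a rational prime $p$ \emph{good} for $y\in\c S$ if it is unramified in $K$ and, at all places above $p$, the coordinates of $y$ and the coefficients of the $g_j$ are integral and the $c_j(y)$ are units. All but $O(\log T)$ primes are good for $y$. Put $d=[K:\Q]$, let $p(y)$ be the least good prime exceeding $T^{t/d}$, and define
$$f(y)=(p(y),\,y\bmod p(y)).$$
The prime $p(y)$ is one of the first $O(\log T)$ primes after $T^{t/d}$, so it is at most $2T^{t/d}$. Given this prime and the residues of $y_1,\ldots,y_k$, the equations $g_j=0$ leave $O(1)$ choices for the other residues. Hence $\delta(f(\c S))\leq kt$.

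By Lemma~\ref{lem:pigeon}(b) there is $y$, of the same type as $x$ over $A$, such that $\delta(y/A')\geq\delta(x/A)-kt$ for $A'=A\cup\{f(y)\}$. Write $p=p(y)$. Let $a$ be the lift of $y\bmod p$ whose coordinates in a fixed integral basis of $\c O_K$ lie in $[0,p)$. Then $p$ and the entries of $a$ belong to $F_{A'}$. We put
$$x'=\Big(y,\frac{y-a}{p}\Big).$$
This tuple has the same entropy and dimension over $A'$ as $y$.

The tangent space of $\loc(x'/A')$ is the image of that of $\loc(y/A')$ under $\xi\mapsto(\xi,\xi/p)$. This map decreases no norm. At $v\mid p$ all coordinates of $x'$ are integral, so there it multiplies the norm by $|p|_v^{-1}$. Since $\prod_{v\mid p}|p|_v^{-1}=p^d$, we obtain $\theta(x'/A')\leq\theta(y/A')-k't$ from~\eqref{eq:slope}. By~\eqref{eq:mono} we have $\theta(y/A')\leq\theta(y/A)=\theta(x/A)$.
\end{proof}

\begin{proposition}\label{prop:basic}
For every $x\in F^n$ and every parameter set $A$ we have $\delta(x/A)\leq\theta(x/K)$.
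\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:step} repeatedly with a fixed $t$, obtaining dimensions $\dim(x/A)=k_0\geq k_1\geq\cdots$. As $\theta$ stays non-negative by~\eqref{eq:mono}, we have $t(k_1+\cdots+k_j)\leq\theta(x/A)$ at each stage. Hence $k_J=0$ for some $J$, and at that stage the entropy is zero. It follows that
$$\delta(x/A)\leq t(k_0+\cdots+k_{J-1})\leq tk_0+\theta(x/A)\leq tk_0+\theta(x/K).$$
Now let $t\to0$.
\end{proof}

\subsection{Logarithmic norms}
Let $x\in(F^\times)^n$ and let $\Sigma$ be an ultraproduct of finite sets of places. We define $\theta_\Sigma(x)$ in the same way as $\theta(x/K)$, except that at $v\in\Sigma$ we replace~\eqref{eq:norm} by the \emph{logarithmic norm} $\max_j|\xi_j/x_j|_v$. This norm is at least as large as~\eqref{eq:norm}, because
\begin{equation}\label{eq:lognorm}
\frac{|\xi|_v}{\max\{1,|u|_v\}^2}=\Big|\frac\xi u\Big|_v\exp\big(-\big|\log|u|_v\big|\big).
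\end{equation}
Put $\nu(\Sigma)=\lm{\sum\log q_v}$, the sum being over the finite places in $\Sigma$.

\begin{proposition}\label{prop:log}
We have $\delta(x/A)\leq\theta_\Sigma(x)+\nu(\Sigma)$.
\end{proposition}

\begin{proof}
We enlarge $x$ by auxiliary variables. The integers in ${}^*\N$ between $1$ and $\log T$ form an uncountable set, and each has $\lm h=0$. Multiplying the entries of any tuple in $F^\times$ by suitable such integers therefore makes them algebraically independent over $K(x)$. We call this a \emph{perturbation}.

Suppose that $\gamma\in(F^\times)^l$ is algebraically independent over $K(x)$, and that each entry of the tuple $u$ is some $x_j$ times a Laurent monomial in $\gamma$. For $x'=(x,\gamma,u)$ we have $\delta(x/A)\leq\delta(x'/A)$ and an exact sequence
\begin{equation}\label{eq:aux}
0\to T_x\loc(x/K)\to T_{x'}\loc(x'/K)\xrightarrow{\ d\gamma\ }F^l\to0.
\end{equation}
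On the subspace, each entry of $u$ has the same logarithmic differential as the corresponding $x_j$.

First let $\Sigma=S$ be a fixed finite set of places of $K$, and let $M$ be a large integer. For $v\in S$ fix $\pi_v\in K^\times$ with $|\pi_v|_v\neq1$. Let $m_{j,v}$ be an integer nearest to $\log|x_j|_v/(M\log|\pi_v|_v)$. Let $\gamma=(\gamma_{j,v})$ be a perturbation of $(\pi_v^{m_{j,v}})$ and put $u_{j,v}=x_j\gamma_{j,v}^{-M}$. Then
$$\lm{\log|u_{j,v}|_v}=0,\qquad\lm{h(\gamma_{j,v})}=O(1/M),$$
with an implied constant independent of $M$. By~\eqref{eq:slope} and~\eqref{eq:lognorm}, the subspace in~\eqref{eq:aux} has degree at most $\theta_S(x)$. The quotient has degree at most $2\sum\lm{h(\gamma_{j,v})}=O(1/M)$. Applying Proposition~\ref{prop:basic} to $x'$ and letting $M\to\infty$, we get
\begin{equation}\label{eq:fixedS}
\delta(x/A)\leq\theta_S(x).
\end{equation}

In general we may assume that $\nu(\Sigma)<\infty$. We may also assume that $\Sigma$ contains a fixed finite set $S$, including the infinite places, for which $\c O_S$ is principal. For $v\in\Sigma\setminus S$ write
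$$\ord_v(x_j)=Mm_{v,j}+r_{v,j},\qquad|r_{v,j}|<M,\qquad M|m_{v,j}|\leq|\ord_v(x_j)|,$$
and let $\b r_v=(r_{v,1},\ldots,r_{v,n})$. For each of the finitely many integer vectors $\b r\in(-M,M)^n$, and for each $j$, consider the fractional $\c O_S$-ideals
$$\prod_{v\in\Sigma\setminus S,\ \b r_v=\b r}\mathfrak p_v\qquad\text{and}\qquad\prod_{v\in\Sigma\setminus S}\mathfrak p_v^{m_{v,j}}.$$
By the $S$-unit theorem they have generators in $F$. Let $\gamma=(y_{\b r},w_j)$ be a perturbation of these generators and put
$$u_j=x_jw_j^{-M}\prod_{\b r}y_{\b r}^{-r_j}.$$
Without the perturbation, $u_j$ would be a unit at every $v\in\Sigma\setminus S$. Hence $\lm{\sum_{v\in\Sigma\setminus S}|\log|u_j|_v|}=0$.

We apply~\eqref{eq:fixedS} to $x'=(x,\gamma,u)$ and estimate $\theta_S(x')$ by means of~\eqref{eq:aux}. By~\eqref{eq:slope} and~\eqref{eq:lognorm}, the subspace has degree at most $\theta_\Sigma(x)$. The degree of the quotient is at most the sum of the degrees of the coordinate lines. Evaluating~\eqref{eq:lognorm} at $\xi=u=\gamma_i$, we see that the line of $\gamma_i$ has degree $\lm{\sum_{v\notin S}|\log|\gamma_i|_v|}$. The $y_{\b r}$ therefore contribute $\nu(\Sigma)$ in total, and $w_j$ contributes at most $2\lm{h(x_j)}/M$. Letting $M\to\infty$ completes the proof.
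\end{proof}

\begin{theorem}[Vojta's inequality with entropy]\label{thm:entropy}
Let $B/K$ be smooth and projective, let $E$ be a reduced divisor with strict normal crossings, possibly empty, and let $b\in B(F)$ be generic. For every parameter set $A$ we have
$$\delta(b/A)+\lm{h_{K_B+E}(b)}\leq\lm{N(E,b)}.$$
\end{theorem}

\begin{proof}
Embed $B$ in a projective space so that no coordinate $X_i$ vanishes identically and each component of $E$ is principal on each chart $X_i\neq0$. Let $x$ be the tuple of values at $b$ of all the $X_j/X_i$ and of all these local equations. Then $K(x)=K(b)$ and $T_x\loc(x/K)=T_bB$.

On the chart $X_i\neq0$, the bundle $\Omega^1_B$ is generated by the $d(X_j/X_i)$. To generate $\Omega^1_B(\log E)$ one adds the logarithmic differentials of the local equations. This remains true over $\c O_S$ for a suitable $S$. Let $\Sigma$ consist of $S$ and the places at which $b$ reduces into $E$.

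At each place $v$ use a chart for which $|X_i(b)|_v$ is maximal. For $v\notin\Sigma$ the lattices of $T_B$ and $T_B(-\log E)$ at $b$ coincide, and~\eqref{eq:norm} dominates their norm. For $v\in\Sigma$ the logarithmic norm dominates the norm of $T_B(-\log E)$, up to a bounded factor when $v\in S$. By~\eqref{eq:slope} we get $\theta_\Sigma(x)\leq-\lm{h_{K_B+E}(b)}$. Since $\nu(\Sigma)=\lm{N(E,b)}$, the result follows from Proposition~\ref{prop:log}.
\end{proof}

\section{Ramification}\label{s:ram}

We turn to the third step of \S\ref{s:method}. Let $V$ be a quasi-projective scheme over $K$, with a model as in \S\ref{s:intro} and a height $h$ coming from an immersion into projective space. Let $P=(P_i)$ be a sequence of points of the same degree $m$. Ordering the conjugates of each $P_i$ gives a point $\b P\in V^m({}^*\Kb)$. We write $W(P)\subset V^m$ for its locus over $K$, and $B(P)$ for the image of $W(P)$ in $\Sym^mV$.

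\begin{proposition}\label{prop:algebraic}
Let $\c P_i$ be non-empty finite sets of integral points of $V$, of degree at most $n$ and height at most $C\log T_i$. Put $\delta_0=\lm{\log\#\c P}$. Then there is $P$ in the ultraproduct $\c P$ with the following properties.\\
\textnormal{(a)} For any log model $(\Wb,D)$ of $W(P)$ we have
$$\delta_0+\lm{h_{K_{\Wb}+D}(\b P)}\leq\lm{\ram(P)}.$$
\textnormal{(b)} If $\delta_0>0$ then $B(P)$ is geometrically uniruled.
\end{proposition}

\begin{proof}
By the pigeonhole principle we may assume that all the points have the same degree $m$, and that their cycles of conjugates lie in one affine open subset of $\Sym^mV$. These cycles are $K$-points of height $O(\log T)$, and each comes from at most $m$ points. Let $A$ consist of $T$ and the code of this set of cycles. Lemma~\ref{lem:pigeon}(a) provides $P\in\c P$ whose cycle $b$ has $\delta(b/A)=\delta_0$. If $W(P)$ has dimension $0$ then $\delta_0=0$ and there is nothing to prove, so assume that its dimension is positive.

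For (b), apply Theorem~\ref{thm:entropy} with $E=\emptyset$ on a smooth projective model $B$ of $B(P)$. It gives $\lm{h_{K_B}(b)}<0$, so $K_B$ is not pseudo-effective by~\eqref{eq:psef}. A smooth projective variety in characteristic $0$ has this property if and only if it is geometrically uniruled~\cite{BDPP}.

For (a), note that $\Wb\dashrightarrow B(P)$ is generically finite. By flattening and resolution of singularities, we can choose the model $B$ and a strict normal crossings divisor $E$ on it as follows. If $\pi:W'\to B$ is the normalisation of $B$ in the function field of $\Wb$, then $\rho:W'\to\Wb$ is a morphism. Moreover, on $\pi^{-1}(B\setminus E)$ the map $\pi$ is \'etale and $\rho$ is an open immersion into $\Wb\setminus D$.

Pulling back top forms gives a rational section of the line bundle $\pi^*(K_B+E)-\rho^*(K_{\Wb}+D)$ on the normal variety $W'$. Let $Q$ be its divisor, which is supported on $\pi^{-1}(E)$. Let $\Gamma$ be a component of $\pi^{-1}(E)$; it has codimension $1$. At its generic point we have $\pi^*(K_B+E)=K_{W'}+\Gamma$ by the Hurwitz formula. A section of $K_{\Wb}+D$ pulls back to a form with at most a simple pole along $\Gamma$, and with no pole if $\rho(\Gamma)\not\subset D$. Hence $Q$ is an effective Cartier divisor and, as sets,
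\begin{equation}\label{eq:support}
\pi^{-1}(E)\subset Q\cup\rho^{-1}(D).
\end{equation}

Enlarge $S$ so that these constructions, the inclusion~\eqref{eq:support} and the proper morphism $\Wb\setminus D\to V^m$ all extend over $\c O_S$. This changes $\ram$ by $O(1)$. The point $\b P$ is generic, so it lifts to $W'$ over the Galois closure $M$ of $K(P)$, and the lift maps to $b$. Since $P$ is integral, the valuative criterion shows that $\b P$ does not reduce into $D$ at any place outside $S$.

Now let $v\notin S$ be a place with $b\bmod v\in E$. By~\eqref{eq:support}, the point $\b P$ reduces into $Q$ at every place $w\mid v$ of $M$. These places contribute to $h_Q(\b P)$ at least
$$\frac1{[M:K]}\sum_{w\mid v}\log q_w=\frac{\log q_v}{e_v(P)}.$$
As $Q$ is effective, the remaining places contribute at least $-O(1)$ in total. Therefore
$$N(E,b)-h_{K_B+E}(b)=N(E,b)-h_Q(\b P)-h_{K_{\Wb}+D}(\b P)+O(1)\leq\ram(P)-h_{K_{\Wb}+D}(\b P)+O(1),$$
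and Theorem~\ref{thm:entropy} gives (a).
\end{proof}

To use this we need to know that $W(P)$ is of log general type. We rely on the following additivity theorem in characteristic $0$; see~\cite{Fujino,KP}. If the target of a dominant morphism and the components of its very general fibre are of log general type, then so is the source.

\begin{lemma}\label{lem:big}
Let $V$ be of log general type and let $W\subset V^m$ be a subvariety that dominates each factor. Then $W$ is of log general type.
\end{lemma}

\begin{proof}
Passing to components over $\C$, we may assume that $W\subset V_1\times\cdots\times V_m$, where the $V_j$ are of log general type and are dominated by $W$. By induction, the closure $Y$ of the image of $W$ in the first $m-1$ factors is of log general type. It remains to treat the fibres of $W\to Y$. They are closed in $V_m$, of generic dimension $f$, say, and they sweep out a dense subset of $V_m$.

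Let $Y'\subset Y$ be a general linear section of dimension $\dim V_m-f$ through a very general point $y$. At a general point of any component of the fibre $W_y$, the map from $T_yY$ to the normal space of $W_y$ in $V_m$ is surjective, by generic smoothness of $W\to V_m$. Its restriction to $T_yY'$ is therefore bijective. Thus the corresponding component of $W\times_YY'$ is generically finite and dominant over $V_m$, and so it is of log general type. The restriction of a big divisor to a general fibre is big, so the components of its general fibres are of log general type as well. As these include very general fibres of $W\to Y$, additivity applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:tri} and~\ref{thm:count}}

\subsection{Proof of Theorem~\ref{thm:count}}
We may assume that $\dim V>0$. All points below are integral and of degree at most $n$. As $K$ is countable, there are proper closed subsets $Z_1\subset Z_2\subset\cdots$ of $V$ such that every proper closed subset lies in one of them.

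Suppose that Proposition~\ref{prop:algebraic} is applied to sets $\c P_i\subset(V\setminus Z_i)(\Kb)$ whose points have height at least $c\log T_i$, with $c>0$ fixed. Every conjugate of the resulting $P$ avoids all proper closed subsets of $V$, so $W(P)$ dominates each factor. By Lemma~\ref{lem:big} and~\eqref{eq:psef} we have $\lm{h_{K_{\Wb}+D}(\b P)}>0$. Hence
\begin{equation}\label{eq:strict}
\delta_0<\lm{\ram(P)}.
\end{equation}

We first deduce a height bound. If for each $i$ there were $P_i\notin Z_i$ with $h(P_i)>i(1+\ram(P_i))$, we could take $\c P_i=\{P_i\}$ and $T_i=\lceil\exp h(P_i)\rceil$. Then~\eqref{eq:strict} would read $0<0$. So there is $i_0$ such that $h(P)\leq i_0(1+\ram(P))$ for all $P\notin Z_{i_0}$.

Now suppose that the first assertion of the theorem fails. For each $i\geq i_0$ there are then an integer $T_i\geq i$ and a finite set $\c P_i$ of at least $T_i^{1-1/i}$ points outside $Z_i$ with $\ram(P)\leq\log T_i$. Their heights are $O(\log T_i)$. If $c>0$ is small enough, only $O(T_i^{1/2})$ points of degree at most $n$ have height below $c\log T_i$, and we discard them. We still have $\delta_0\geq1$, whereas $\lm{\ram(P)}\leq1$. This contradicts~\eqref{eq:strict}.

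The second assertion follows by induction on the dimension, applied to the components of $V\setminus U$ with their closures as models. \qed

\subsection{Proof of Corollary~\ref{cor:galois} and Theorem~\ref{thm:main}}
Let $L=K(P)$ have degree $n$ and Galois group $G$. At a ramified place $v\nmid n!$, inertia is tame and is generated by some $g\neq1$. Then $e_v(P)=\ord(g)$, and the exponent of $v$ in the discriminant of $L/K$ is $\ind(g)$. Hence
\begin{equation}\label{eq:disc}
\ram(P)\leq c(G)\log D_L+O(1)\leq\tfrac12\log D_L+O(1).
\end{equation}
A new point determines its field. So Corollary~\ref{cor:galois} follows from Theorem~\ref{thm:count} with $T\asymp X^{c(G)}$. Theorem~\ref{thm:main} follows in the same way with a projective model and $T\asymp X^{1/2}$. \qed

\subsection{Proof of Corollary~\ref{cor:moduli}}
We may assume that $S$ contains the places above $3$. Let $\c A_{g,3}$ be the fine moduli scheme over $\c O_S$ of principally polarised abelian schemes with full level $3$ structure. A smooth complex variety is of log general type if it carries a polarised variation of Hodge structure with generically immersive period map~\cite{Zuo,Bru}. Hence all positive-dimensional subvarieties of the generic fibre of $\c A_{g,3}$ are of log general type.

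Let $Y/L$ be principally polarised with good reduction outside $S$, and suppose that its moduli point generates $L$ over $K$. Choosing a level structure gives an integral point $P$ of $\c A_{g,3}$ over $L(Y[3])$. This point has bounded degree and determines $L$. The extension $L(Y[3])/L$ is unramified outside $S$, so the Galois closures of $K(P)$ and $L$ have the same ramification indices there. As in~\eqref{eq:disc}, we get $\ram(P)\leq\frac12\log D_L+O(1)$. We conclude by applying the second part of Theorem~\ref{thm:count} to each component. \qed

\subsection{Proof of Theorem~\ref{thm:tri}}
The three conditions on $\gon(V)$ are exhaustive and the three ranges for $\sigma_n(V)$ are disjoint. So it suffices to prove the ``if'' statements.

We begin with the upper bounds. Fix $K'$ and $C$, and work over $K'$. Suppose that the corresponding $\limsup$ is positive, and choose integers $T_i$ along which it is attained. Let $\c P_i$ contain one generating point of height at most $C\log T_i$ for each field counted by $M_{K',C}(T_i)$. We apply Proposition~\ref{prop:algebraic}, in which $\delta_0>0$ is this $\limsup$.

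By part (b), there is a non-constant morphism $\P^1\to\Sym^mV$ over $\Kb$ for some $m\leq n$. The points in the supports of these cycles form a curve in $\P^1\times V$ whose components have degree at most $m$ over $\P^1$. Some component maps non-constantly to $V$. Gonality does not increase on passing to an image, so $\gon(V)\leq n$. This proves (i).

If $\gon(V)\geq2$, then $W(P)$ contains no rational curve over $\Kb$. Its log model has $D=\emptyset$, and $K_{\Wb}$ is pseudo-effective by~\cite{BDPP}. Part (a), together with~\eqref{eq:psef} and~\eqref{eq:disc}, gives $\delta_0\leq1/2$. This is the upper bound in (ii).

For the lower bounds, choose $K'$ and a smooth projective curve $Y/K'$ with a morphism to $V$ that is birational onto its image, and with a map $\phi:Y\to\P^1$ of degree $\gon(V)$. All but finitely many points of $Y$ generate the same field as their image in $V$.

Suppose that $2\leq\gon(V)\leq n$. After enlarging $K'$, we may assume that $\phi$ has a zero of order $e\geq2$ at a rational point, so that locally $\phi=uy^e$ with $u$ a unit and $y$ a parameter. For every large prime $p$, the fibre $\phi^{-1}(p)$ then has a point at which $y^e/p$ is a unit at some place above $p$. Its field $L_p$ is ramified over $K'$ at that place and has degree in $[2,n]$. The point has height $O(\log p)$, and so $L_p$ has discriminant $p^{O(1)}$. As $p$ runs over $[R,2R]$, each field therefore occurs $O(1)$ times. This gives $\gg R/\log R$ fields of discriminant $R^{O(1)}$, whence $\sigma_n(V)>0$.

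Finally, if $\gon(V)=1$ then $Y=\P^1$. We take the points $\sqrt\pi$, where $\pi$ runs over generators of height $O(\log X)$ of the principal prime ideals of $K'$ of norm at most $X$. They give $\gg X/\log X$ quadratic extensions of discriminant $O(X)$, so $\sigma_n(V)\geq1$. \qed

\subsection{Proof of the claims in Example~\ref{ex:sharp}}\label{s:example}
The branch divisor $\Delta$ has normal crossings, so the pair $(\P^m,\frac12\Delta)$ is Kawamata log terminal. The double cover is therefore log terminal. Its canonical divisor is the pull-back of $\c O(1)$, which is Cartier and ample. Hence the cover has canonical singularities and is of general type.

All but $O(R^m)$ vectors $\b t\in(\Z\cap[1,R])^{m+1}$ lie off $\Delta$ and have their fibre in $U$. For these, write $\prod_i\ell_i(\b t)=dy^2$ with $d$ square-free and $y\geq1$. For each prime $p$ we have
$$\ord_p(y)\leq\sum_i\sum_{k\geq2}\b 1(p^k\mid\ell_i(\b t))+\sum_{i<j}\b 1(p\mid\ell_i(\b t),\ p\mid\ell_j(\b t)).$$
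Only moduli of size $O(R)$ can occur. So the two kinds of condition hold for $O(R^{m+1}p^{-k})$ and $O(R^{m+1}p^{-2})$ vectors, respectively. It follows that the mean of $\log y$ is bounded, and hence $y=O(1)$ for $\gg R^{m+1}$ vectors. Since $t_0\cdots t_m$ divides $dy^2$, the divisor bound shows that each $d$ arises from $O(R^\epsilon)$ of them. We obtain $\gg R^{m+1-\epsilon}$ quadratic fields $\Q(\sqrt d)$ with $|d|\ll R^{2m+4}$, and $U$ has a new point over each. \qed

\end{document}
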